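# One parity check suffices: a short proof of the Wei–Roth bound for analog codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Roth proved that Roth's spherical-code construction handles multiple outlying errors with threshold ratio $O(n/\sqrt r)$. We prove the sharpest form of their theorem in a few lines, directly from the definition. The proof constructs one parity check that ignores all the large entries of a codeword except the largest. It gives a slightly better bound, which is attained infinitely often. We also obtain their existence corollary, with its stated constants, for every length, and their bounds for disjunct matrices.

## 1. The theorem and previous work

Let $C\ne\{0\}$ be a subspace of $\mathbb R^n$ and let $1\le\lambda<n$. List the magnitudes of the entries of $c\in C$ as $|c|_{(0)}\ge\dots\ge|c|_{(n-1)}$, and define
$$\Gamma_\lambda(C)=2\sup_{c\in C\setminus\{0\}}\left(1+\frac{|c|_{(0)}}{|c|_{(\lambda)}}\right).$$
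Roth [2] showed that $\Gamma_{2\tau+\sigma}(C)$ is the least ratio of outlier threshold to noise level at which $C$ can locate $\tau$ errors and detect $\sigma$ more. We use only the definition.

Let $B$ be a binary linear $[r,\kappa,d]$ code with $d<r/2$ that contains the all-one word and has dual distance greater than $2$. Let $B_0$ be its subcode of words with first entry $0$, and put $n=|B_0|=2^{\kappa-1}$. As in [1], $r<n$. Let $H(B)$ be the $r\times n$ matrix with columns
$$r^{-1/2}\big((-1)^{b_i}\big)_i,\qquad b\in B_0,$$
and let $C(B)=\ker H(B)$.

The main theorem of Wei and Roth, in its strongest form, is the following. We use the numbering of the arXiv version of [1].

**Theorem A** ([1, Theorem 13]). *Let $\vartheta=1-2d/r$, let $1\le\lambda\le\lceil1/\vartheta\rceil$, and put $\eta=1/(1/\vartheta+2-\lambda)$. Then*
$$\Gamma_\lambda(C(B))\le\frac{2n}{\sqrt{r(1+\vartheta)(1-\eta)}}.$$

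Roth [2] had treated $\lambda=2$ geometrically. The only proof for general $\lambda$ that I know is the one in [1]. It combines a norm bound on noise syndromes with three auxiliary results:

- a characterization of $\Gamma_\lambda$ by sets of syndromes (Proposition 2);
- a variant of the restricted isometry property, proved by expanding a quadratic form, symmetrizing, and minimizing (Lemma 12 and the Appendix);
- a monotonicity statement, checked by differentiation (Remark 3).

**What is new.** Our proof needs none of these three results and solves no optimization problem. It uses one orthogonal projection, the triangle inequality and Cauchy–Schwarz. It proves the following stronger statement.

**Theorem 1.** *Let $H$ be a real matrix with unit columns $h_0,\dots,h_{n-1}$ and kernel $C\neq\{0\}$. Suppose that $\vartheta,A>0$ satisfy*
$$|\langle h_i,h_j\rangle|\le\vartheta\quad(i\ne j),\qquad \|H^{\mathsf T}v\|_2^2\le A\|v\|_2^2\quad\text{for all }v.$$
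*Let $1\le\lambda<n$ and $(\lambda-1)\vartheta<1$, and put $\eta=1/(1/\vartheta+2-\lambda)$. Then*
$$\Gamma_\lambda(C)\le2\sqrt{\frac{(n-\lambda+1)A}{(1+\vartheta)(1-\eta)}}.$$

**Credit.** The individual steps have precedents. Inequality (1) below is the easy direction of the dual characterization of heights due to Roth, Zhu, Yuan, Siegel and Jiang [3]; see also [4] for $\lambda=2$. Inequality (2) appears in the analysis of greedy sparse approximation [5, Lemma 1]. We derive it by the classical largest-coordinate argument for diagonally dominant systems. The contribution here is the observation that these elementary steps already give Theorem A with its exact constant. Both are proved in full below.

## 2. Proof of Theorem 1

Fix $c\in C\setminus\{0\}$, and relabel the coordinates so that $|c_0|\ge|c_1|\ge\dots\ge|c_{n-1}|$.

Suppose that $w\perp c$, that $w_0\ne0$, and that $w_1=\dots=w_{\lambda-1}=0$. Then
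$$|w_0c_0|=\Big|\sum_{j\ge\lambda}w_jc_j\Big|\le|c_\lambda|\,\big(\|w\|_1-|w_0|\big).$$
Hence $c_\lambda\ne0$ and
$$1+\frac{|c_0|}{|c_\lambda|}\le\frac{\|w\|_1}{|w_0|}.\tag{1}$$

To find such a $w$, let
$$v=h_0-\sum_{j=1}^{\lambda-1}a_jh_j$$
be the component of $h_0$ orthogonal to $h_1,\dots,h_{\lambda-1}$. If $\lambda>1$, take a coefficient $a_i$ of largest magnitude. The equation $\langle v,h_i\rangle=0$ gives
$$|a_i|\le\vartheta+(\lambda-2)\vartheta|a_i|,\qquad\text{that is,}\qquad|a_i|\le\eta.$$
So, for every $\lambda\ge1$,
$$\|v\|_2^2=\langle v,h_0\rangle\ge1-(\lambda-1)\vartheta\eta=(1+\vartheta)(1-\eta)>0.\tag{2}$$
Here we used $\eta=\vartheta+(\lambda-2)\vartheta\eta$, and $\eta<1$, which follows from $(\lambda-1)\vartheta<1$.

Take $w=H^{\mathsf T}v$, so that $w_j=\langle v,h_j\rangle$. Then $w\perp c$, $w_0=\|v\|_2^2$, and $w_1=\dots=w_{\lambda-1}=0$. By (1) and Cauchy–Schwarz,
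$$1+\frac{|c_0|}{|c_\lambda|}\le\frac{\sqrt{n-\lambda+1}\,\|w\|_2}{\|v\|_2^2}\le\frac{\sqrt{(n-\lambda+1)A}}{\|v\|_2}.$$
Now apply (2). ∎

## 3. Proof of Theorem A

It remains to check the two standard properties of $H(B)$, which are also used in [1, 2].

*Columns.* For distinct $b,b'\in B_0$, both $b+b'$ and its complement are nonzero words of $B$. So the weight of $b+b'$ lies in $[d,r-d]$. The inner product of the two columns is $1-2\,\mathrm{wt}(b+b')/r$, which lies in $[-\vartheta,\vartheta]$.

*Rows.* For $i\ne k$, the linear functional $b\mapsto b_i+b_k$ is nonzero on $B$, because the dual distance exceeds $2$. It vanishes on the all-one word, so it is nonzero on $B_0$, where it therefore takes both values equally often. Thus the rows are orthogonal, each has squared length $n/r$, and we may take $A=n/r$.

The condition $\lambda\le\lceil1/\vartheta\rceil$ says that $(\lambda-1)\vartheta<1$. It forces $\lambda<n$: otherwise the Gram matrix of the columns would be strictly diagonally dominant, hence nonsingular. Theorem 1 now gives
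$$\Gamma_\lambda(C(B))\le\frac{2\sqrt{n(n-\lambda+1)}}{\sqrt{r(1+\vartheta)(1-\eta)}},\tag{3}$$
which implies Theorem A. ∎

This completes the proof of the main theorem. The rest of the paper gives consequences.

**The bounds of [1, Theorem 11].** By the identity in (2), we have $(1+\vartheta)(1-\eta)\ge1-(\lambda-1)\vartheta$. Hence
$$\Gamma_\lambda(C(B))\le \frac{2n}{\sqrt{r-(\lambda-1)r\vartheta}}.$$
Suppose $B$ attains the Gilbert–Varshamov bound $\kappa/r\ge1-\mathsf H(d/r)$, where $\mathsf H$ is the binary entropy. Pinsker's inequality $1-\mathsf H(\frac{1-\vartheta}2)\ge\vartheta^2/(2\ln2)$ then gives $r\vartheta\le\sqrt{2r\ln(2n)}$. Substituting this yields the second bound of that theorem.

**Bound (3) is sharp.** Let $B$ be the first-order Reed–Muller code of length $n=2^a\ge8$, punctured once. Then $r=n-1$ and $\vartheta=1/r$. For $\lambda=r$, bound (3) gives $\Gamma_\lambda\le4$. Equality holds, since $\Gamma_\lambda\ge4$ for every code. Theorem A gives only $\sqrt{8n}$ here.

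## 4. Codes of every length

**Corollary 2** ([1, Corollary 14]). *Let $n,\lambda$ be positive integers with $r=2\lambda^2\lceil\ln(2n)\rceil<n$. There is a subspace $C\subseteq\mathbb R^n$ of dimension at least $n-r$ with*
$$\Gamma_\lambda(C)<\frac{\sqrt8\,n}{\sqrt r}\le\frac{2n}{\lambda\sqrt{\ln(2n)}}.$$

For $r\ge n$ the statement in [1] is vacuous.

Wei and Roth apply Theorem A with $\vartheta=1/\lambda$ to a Gilbert–Varshamov code and then shorten. As written, that argument gives the bound with the unshortened length $2^{\kappa-1}$ in place of $n$. We therefore give a separate construction, which is longer than their deduction but yields the stated constant for every $n$.

It is a standard random choice of Fourier rows. We use Maclaurin's inequality [6, Theorem 52]: for $y_1,\dots,y_M>0$, the mean of $\prod_{i\in S}y_i$ over all $m$-subsets $S$ is at most $(\frac1M\sum_i y_i)^m$.

*Proof.* Choose an even $N\in[n,n+3]$ that is not divisible by $3$. Since $n>r\ge4\lambda$, we have $N<n(1+1/\lambda)$. Put $m=r/2$ and
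$$\Omega=\{\pi/N,\ 3\pi/N,\ \dots,\ (N-1)\pi/N\}.$$
The numbers $e^{\pm\mathrm i\omega}$, $\omega\in\Omega$, are the $N$ roots of $z^N=-1$. Summing geometric series shows that the vectors $(\cos j\omega)_{0\le j<N}$ and $(\sin j\omega)_{0\le j<N}$, $\omega\in\Omega$, are pairwise orthogonal, with squared length $N/2$.

Choose a uniformly random $m$-subset $S\subseteq\Omega$, and let $H$ have columns
$$h_j=m^{-1/2}(\cos j\omega,\ \sin j\omega)_{\omega\in S}\in\mathbb R^r,\qquad0\le j<n.$$
These are unit vectors. By the orthogonality just noted, we may take $A=N/r$, since omitting columns can only decrease $\|H^{\mathsf T}v\|_2$. Also,
$$\langle h_j,h_{j+x}\rangle=\frac1m\sum_{\omega\in S}\cos x\omega.$$

We claim that for some $S$ all these inner products with $0<x<n$ have magnitude at most $1/\lambda$. This is trivial for $\lambda=1$, so let $\lambda\ge2$.

Fix $x$, and let $X=\cos x\omega$ with $\omega$ uniform in $\Omega$. The mean of $\cos k\omega$ is $0$ if $N\nmid k$, and is $-1$ if $k=N$. Applying this with $k=x,2x,3x$ gives
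$$\mathbb EX=\mathbb EX^3=0,\qquad\mathbb EX^4\le\mathbb EX^2\le\tfrac12.$$
For $|y|\le1$ we have $e^y\le1+y+y^2/2+y^3/6+y^4/16$, because $\sum_{k\ge4}1/k!<1/16$. So for $|t|\le1$,
$$\mathbb Ee^{tX}\le1+t^2/4+t^4/32\le e^{t^2/4}.$$
Take $t=\pm2/\lambda$. For each sign, the inequalities of Markov and Maclaurin give
$$\Pr\Big[\pm\sum_{\omega\in S}\cos x\omega>\frac m\lambda\Big]\le e^{-2m/\lambda^2}\,e^{m/\lambda^2}\le\frac1{2n}.$$
There are $2(n-1)$ such events, so the claim follows.

Apply Theorem 1 with $\vartheta=1/\lambda$, so that $\eta=1/2$:
$$\Gamma_\lambda(\ker H)\le2\sqrt{\frac{2nN}{r(1+1/\lambda)}}<\frac{\sqrt8\,n}{\sqrt r}.\qquad∎$$

## 5. Disjunct matrices

Inequality (1) also handles the second class of codes in [1]. A $0$–$1$ matrix is *$(\lambda-1)$-disjunct* if, for any column and any $\lambda-1$ other columns, some row has a $1$ in the first and $0$ in all the others.

**Corollary 3** ([1, Theorem 15]). *If $H$ is $(\lambda-1)$-disjunct, has row weights at most $\rho$, and has nonzero kernel, then $\Gamma_\lambda(\ker H)\le2\rho$.*

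*Proof.* Some row $w$ of $H$ has $w_0=1$ and $w_1=\dots=w_{\lambda-1}=0$. Since $\|w\|_1\le\rho$, inequality (1) gives the result. ∎

The explicit matrices in [1] can all be described at once, by applying the Kautz–Singleton construction [7] over a product of fields.

Let $s=\ell(\lambda-1)+1$, and let $R$ be a finite product of finite fields, each of size at least $s$. Choose $x_1,\dots,x_s\in R$ that are distinct in every factor. Let $F$ be a set of $n$ polynomials over $R$ of degree at most $\ell$, closed under adding constants. Index rows by $(i,y)\in\{1,\dots,s\}\times R$ and columns by $f\in F$, and put a $1$ exactly where $f(x_i)=y$.

There are $r=s|R|$ rows, each of weight $\rho=n/|R|$. Two distinct polynomials differ in some factor, so they agree at no more than $\ell$ of the points $x_i$. Since $s>\ell(\lambda-1)$, the matrix is $(\lambda-1)$-disjunct. Hence $\Gamma_\lambda\le2\rho=2sn/r$.

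- Taking $R=\mathbb F_q$ and all polynomials of degree at most $\ell$ gives [1, Corollary 16].
- Taking $\ell=1$ and $F=\{ax+b:a\in T,\ b\in R\}$, with $T\subseteq R$ of size $\rho$, gives [1, Corollary 25 and Theorem 27].

Together with Corollary 2, this covers every new entry of Table I in [1]. We do not treat the decoding algorithms of [1] or its lower bounds for disjunct matrices.

## References

1. H. Wei and R. M. Roth, *Multiple-error-correcting codes for analog computing on resistive crossbars*, arXiv:2402.13503 (2024).
2. R. M. Roth, *Analog error-correcting codes*, IEEE Trans. Inf. Theory 66 (2020), 4075–4088; correction, ibid. 69 (2023), 3793–3794.
3. R. M. Roth, Z. Zhu, C. Yuan, P. H. Siegel and A. Jiang, *On the height profile of analog error-correcting codes*, arXiv:2602.20366 (2026).
4. Z. Jiang, W. Liu, Z. Huang and H. Hou, *Optimal exponent of the single-error correction threshold with fixed redundancy for analog error-correcting codes*, arXiv:2608.08171 (2026).
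5. C. Herzet, A. Drémeau and C. Soussen, *Relaxed recovery conditions for OMP/OLS by exploiting both coherence and decay*, arXiv:1401.7533 (2014).
6. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
7. W. Kautz and R. Singleton, *Nonrandom binary superimposed codes*, IEEE Trans. Inf. Theory 10 (1964), 363–377.
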